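# The H-theorem in κ-statistics: sharp thresholds for relaxation and for entropy blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hard-sphere Boltzmann equation with the Kaniadakis entropy and Silva's κ-deformed molecular chaos hypothesis. Its H-theorem fixes only the sign of the entropy source. We show that, under bounds on mass, energy and entropy, the source controls the entropy deficit linearly if and only if $1/5\le|\kappa|<2/5$. For $0<|\kappa|<1/5$, one velocity moment of order $1/|\kappa|-3$ restores this inequality, and that order is optimal to within $3/2$. We construct global solutions for $0<|\kappa|<2/5$, which relax exponentially when $|\kappa|\ge1/5$. For $2/5\le|\kappa|<1$, no evolution of bounded energy can obey the H-theorem and keep a finite entropy for all time.

## I. Introduction

Kaniadakis statistics [1] is built on the mutually inverse functions

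$$\exp_\kappa x=\big(\sqrt{1+\kappa^2x^2}+\kappa x\big)^{1/\kappa},\qquad \ln_\kappa f=\frac{f^\kappa-f^{-\kappa}}{2\kappa},$$

and on the entropy

$$S(f)=\int\Big(\frac{f^{1-\kappa}}{2\kappa(1-\kappa)}-\frac{f^{1+\kappa}}{2\kappa(1+\kappa)}\Big)dv .$$

All three are even in $\kappa$, so we take $0<\kappa<1$. The scale constant $z$ of Ref. [2] is absorbed into $f$.

Following the treatment of Tsallis statistics by Lima, Silva and Plastino [3], Silva [2] deformed the molecular chaos hypothesis. He showed that the resulting entropy source $D$ is nonnegative and vanishes only at κ-Maxwellians. Relativistic versions and other deformations appear in Refs. [4–6]. These works determine the sign and the zeros of the source. They do not estimate its size or construct solutions.

For the classical equation, Cercignani [7] asked whether $D\ge\lambda H$, where $H$ is the entropy deficit from equilibrium. For hard spheres this fails even under bounds on any number of polynomial moments [8]. Villani [9] proved it for kernels of quadratic growth. Recently Wang and Li [10] obtained the sharp criterion for power-law kernels, and showed that hard spheres need an exponential moment of order one. Those results concern the bilinear collision term, whereas the deformed term has no such structure.

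In this paper we prove that the deformed equation has three regimes.

| Range | $D\ge\lambda H$ under mass, energy and entropy bounds | Global solutions obeying the H-theorem |
|---|---|---|
| $0<\kappa<1/5$ | False, but true with a moment of order $1/\kappa-3$ | Exist |
| $1/5\le\kappa<2/5$ | True | Exist and relax exponentially |
| $2/5\le\kappa<1$ | No equilibrium of finite energy | None with finite entropy |

We borrow Carleman's representation [11], the smoothing of the gain term [12], the Strichartz–Littman bound for spherical means [13], Campanato's iteration of polynomial approximations [14], and the truncation approach to existence [15]. Our counterexample refines the two-temperature idea of Ref. [8]. Testing a fast particle against a slow partner is also central in Ref. [10].

## II. The molecular chaos hypothesis

Put $p=1/\kappa$, $E(x)=\exp_\kappa(-x)$ and $u=-\ln_\kappa f\in(-\infty,\infty]$, so that $f=E(u)$. The theory of Ref. [2] has two ingredients.

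- The entropy is $S$. Equivalently, $S(f)=\int[fu+\Psi(u)]\,dv$ with $\Psi(x)=\int_x^\infty E$.
- The joint density of two colliding particles is $f\otimes f_1=E(u+u_1)$ in place of $ff_1$.

Throughout, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $c,C$ denote positive constants. The function $E$ is convex and decreasing, and

$$E'(x)=-\frac{E(x)}{\sqrt{1+\kappa^2x^2}},\qquad E(x)\asymp\langle x\rangle^{\mp p}\quad(\pm x\ge0).\tag{1}$$

Consequently

$$a\otimes b\le C(a+b),\qquad a\otimes b\le C_La\quad\text{if }b\le L.\tag{2}$$

The entropy produced by a collision is measured by

$$J(x,y)=(E(x)-E(y))(y-x),\qquad J(\infty,\infty)=0.$$

Let $\Theta(t)=t^2/(1+t)$. It is convex, comparable to $\min(t,t^2)$, and satisfies $\Theta(2t)\le4\Theta(t)$. We shall use two lower bounds:

$$J(x,y)\ge c\,U^{1-p}\,\Theta(|x-y|/U)\quad\text{if }U\ge1,\ \min(x,y)\le U,\tag{3}$$

$$J(x,y)\ge c_\epsilon E(x)(y-x)\quad\text{if }y-x\ge\epsilon\langle x\rangle.\tag{4}$$

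For (3), take $x\le y$ and use convexity to get $E(x)-E(y)\ge\min(y-x,U)\,|E'(2U)|$. For (4), integrate $E'/E$ from $x$ to $x+\epsilon\langle x\rangle$.

## III. H-theorem and κ-statistics

Consider a spatially homogeneous hard-sphere gas without external force. A pair $v,v_1\in\mathbb R^3$ scatters into

$$v',\,v_1'=\frac{v+v_1}{2}\pm\frac{|v-v_1|}{2}\,\sigma ,$$

with $d\sigma$ the uniform probability on the unit sphere. The measure $dm=|v-v_1|\,dv\,dv_1\,d\sigma$ is invariant under exchange of the two particles and under exchange of the incoming and outgoing pairs. Write $\Sigma=u(v)+u(v_1)$ and $\Sigma'=u(v')+u(v_1')$. In suitable time units, the kinetic equation and the source of Ref. [2] are

$$\partial_tf=\int|v-v_1|\,[E(\Sigma')-E(\Sigma)]\,dv_1d\sigma,\qquad D(f)=\frac14\int J(\Sigma,\Sigma')\,dm.\tag{5}$$

We use the H-theorem in its integrated form,

$$S(f(t))\ge S(f(0))+\int_0^tD(f(t'))\,dt'.\tag{6}$$

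Let $\mathcal P$ be the span of $1$, the components of $v$, and $|v|^2$. A κ-Maxwellian is $E(q)$ with $q=\alpha+\beta|v-v_0|^2$ and $\beta>0$. By (1), its energy is finite exactly when $\kappa<2/5$.

In that range, every $f\neq0$ of finite mass and energy has a κ-Maxwellian $M=E(q_M)$ with the same mass, momentum and energy. Indeed, let $I_j(\alpha)=\int|v|^jE(\alpha+|v|^2)\,dv$. After $v_0$ and $\beta$ are eliminated, one has to prescribe $I_0^{5/3}/I_2$. This ratio is comparable to $|\alpha|^{\mp2p/3}$ as $\alpha\to\pm\infty$, so it takes every positive value.

Define the entropy deficit $H(f)=S(M)-S(f)$, and set

$$h(x,y)=\int_x^y[E(x)-E(t)]\,dt\ \ge0.$$

Then, for $q\in\mathcal P$,

$$\int h(u,q)\,dv=\int[fq+\Psi(q)]\,dv-S(f).\tag{7}$$

Comparing (7) for $f$ and for $M$ shows that $q_M$ is the unique minimizer, and that $H(f)=\min_{q\in\mathcal P}\int h(u,q)\,dv$.

For $s\ge2$, let $\mathcal C(s,A)$ be the class of $f\ge0$ with

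$$\int f\ge1/A,\qquad\int f\,\big(\langle v\rangle^s+f^\kappa\big)\le A .$$

Our goal is to prove the following four statements.

**Theorem 1.** *Let $0<\kappa<2/5$ and $s=\max(2,p-3)$. For every $A$ there is $\lambda>0$ such that $D(f)\ge\lambda H(f)$ on $\mathcal C(s,A)$.*

**Theorem 2.** *Let $0<\kappa<1/5$ and $2\le s<p-\frac92+\frac3{p-3}$. For some $A$ there is a sequence in $\mathcal C(s,A)$ along which $D/H\to0$. The value $s=2$ is always allowed, and then $D\to0$ while $H$ stays bounded below.*

**Theorem 3.** *Let $0<\kappa<2/5$ and $f_0\in\mathcal C(2,A)$. Equation (5) has a distributional solution $f\in C([0,\infty);L^1)$ with $f(0)=f_0$ and locally integrable gain and loss terms. It conserves mass and momentum, its energy never exceeds the initial energy, and it satisfies (6). If $\kappa\ge1/5$ and $M$ is the κ-Maxwellian of $f_0$, then*

$$S(M)-S(f(t))\le e^{-\lambda t}H(f_0),\qquad\|f(t)-M\|_1^2\le4\|f_0\|_1\,e^{-\lambda t}H(f_0),$$

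*with $\lambda=\lambda(\kappa,A)>0$. If $\kappa>1/5$, energy is conserved for almost every $t$.*

**Theorem 4.** *Let $2/5\le\kappa<1$. Suppose that, for $0\le t<T$, the densities $f(t)$ satisfy (6), $\int f\ge1/A$, $\int f\langle v\rangle^2\le A$ and $\int f^{1\pm\kappa}<\infty$. Then $T\le T_*$, for a finite $T_*$ depending only on $\kappa$, $A$ and $S(f(0))$.*

Let $B_R$ be the ball of radius $R$ about the origin, and put $\theta=6/5$. For later use, Sections B–D treat a velocity domain $\Omega$ that is either $\mathbb R^3$ or $B_n$, with $n$ a sufficiently large power of $\theta$. On $B_n$, the source $D$ counts only collisions with all four velocities in $B_n$, and $H$ means $\inf_{q\in\mathcal P}\int_{B_n}h(u,q)$. No constant depends on $n$.

### A. Collision geometry

Let $\sigma_{x,y}$ be the uniform probability on the sphere with diameter $[x,y]$. By Archimedes' theorem, each of its one-dimensional projections has density at most $1/|x-y|$. The same theorem has two further consequences.

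First, $|v'-v_1|^2/|v-v_1|^2$ is uniform on $[0,1]$. Second, with $e=|v|^2+|v_1|^2$, the variable $|v'|^2$ is uniform on a subinterval of $[0,e]$ centred at $e/2$. Hence

$$\operatorname{Prob}(v',v_1'\in B_R)\ge\min\{1,(2R^2-e)/e\}.\tag{8}$$

Call a pair $(x,y)$ *$Z$-trapped* if $\sigma_{x,y}(Z)\ge1/8$.

**Lemma 1.**

(a) *Suppose that all one-dimensional projections of a measure $\mu$ have density at most $a$. Then, for every $x$, the measure $\int|x-y|\,\sigma_{x,y}\,d\mu(y)$ has density at most $a/(\pi|x-z|)$ at $z$. It therefore gives mass at most $Ca|Z|^{2/3}$ to any set $Z$.*

(b) *If $F$ is supported in $B_R\times B_R$, then $G_F(v)=\int|v-v_1|F(v',v_1')\,dv_1d\sigma$ satisfies $\|\nabla G_F\|_2\le C_R\|F\|_2$.*

(c) *The $Z$-trapped pairs with $|x-y|\ge\ell$ have Lebesgue measure at most $C|Z|^3\ell^{-3}$. The integral of $|x-y|$ over all $Z$-trapped pairs is at most $C|Z|^{7/3}$.*

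*Proof.* For (a), write

$$|x-y|\,\sigma_{x,y}(dz)=\pi^{-1}\boldsymbol\delta\big((z-x)\cdot(z-y)\big)\,dz$$

and integrate in $y$. A singular $\mu$ is treated by mollification.

Let $\mathcal A_r$ be the mean over spheres of radius $r$. Write $x,y=\bar v\pm r\omega$, so that $dx\,dy=8r^2\,dr\,d\omega\,d\bar v$. Then

$$\int G_F\,\varphi=\iint 2r\,F(x,y)\,\mathcal A_r\varphi(\bar v)\,dx\,dy.$$

The Fourier multiplier of $r\mathcal A_r$ is $\sin(r|\xi|)/|\xi|$. The Cauchy–Schwarz inequality thus gives $|\int G_F\varphi|\le C_R\|F\|_2\|\varphi\|_{\dot H^{-1}}$, which is (b).

For (c), we use the theorem of Strichartz and Littman [13] that $\mathcal A_1$ is bounded from $L^{4/3}(\mathbb R^3)$ to $L^4(\mathbb R^3)$. Scaling and the trivial $L^1$ bound give

$$|\{\mathcal A_r1_Z\ge1/8\}|\le C\min(|Z|,\,r^{-6}|Z|^3).$$

Integrate this against $r^2dr$ over $r\ge\ell/2$, and against $r^3dr$ over $r>0$. ∎

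Write $\Delta g=g(v')+g(v_1')-g(v)-g(v_1)$.

**Lemma 2.** *For every $g\in L^1(B_1)$ there is $q\in\mathcal P$ with*

$$\int_{B_1}\Theta(|g-q|)\,dv\le C\int\Theta(|\Delta g|)\,dm,$$

*where the last integral runs over collisions with all four velocities in $B_1$.*

*Proof.* For $v\in B_1$, these collisions have $|v-v_1|\,dv_1d\sigma$-measure $\nu(v)\ge c$. To see this, apply (8) with $|v_1|\le1/4$.

Let $\mathcal Kg(v)$ be the average of $g(v')+g(v_1')-g(v_1)$ over them, and put $b=g-\mathcal Kg$. By Jensen's inequality, $\int\Theta(|b|)\le C\int\Theta(|\Delta g|)\,dm$. By Lemma 1(a), the kernel of $\mathcal K$ is bounded by $C/|v-z|$. So $\mathcal K$ is compact on $L^2(B_1)$ and bounded from $L^1$ to $L^2$.

The null space of $I-\mathcal K$ is $\mathcal P$. Indeed, $\int\nu g\,(g-\mathcal Kg)=\frac14\int|\Delta g|^2dm$. If $\Delta g=0$, the Hessian of each mollification of $g$ vanishes on all orthogonal pairs of vectors. It is then a multiple of the identity, and that multiple must be constant.

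Since $(I-\mathcal K)\mathcal Kg=\mathcal Kb$, Fredholm theory gives $q\in\mathcal P$ with $\|\mathcal Kg-q\|_2\le C\|b\|_1$. Hence

$$\int\Theta(|\mathcal Kg-q|)\le C\,\Theta(\|b\|_1)\le C\int\Theta(|b|).$$

Adding $b$ to $\mathcal Kg-q$ completes the proof. ∎

### B. Distributions with a small source

The estimates in this section hold for every $0<\kappa<1$.

**Lemma 3.** *There is $\eta_0>0$ with the following property. Let $B\subset B'\subset\Omega$ be concentric balls of radii $R$ and $\theta R$. Let $U\ge1$ and $\delta=U^{1-p}{}^{\,-1}R^{-7}D$, that is, $\delta=U^{p-1}R^{-7}D$, and assume $\delta<\infty$. Suppose that $|u|\le U$ on $B$ outside a set of measure $\eta_0R^3$. Then*

$$\int_{B'\cap\{|u|>4U\}}\frac{|u|}{U}\le C\delta R^3,\qquad\int_{B'\cap\{u<-8U\}}f|u|\le CR^{-4}D,\tag{9}$$

*and some $q\in\mathcal P$ satisfies*

$$\int_{B'}\Theta(|u-q|/U)\le C\delta R^3.\tag{10}$$

*Proof.* Translate and rescale so that $B=B_1$, and fix $v\in B'$. Applying (8) with $|v_1|\le1/4$ shows that the collisions of $v$ with $v_1,v',v_1'\in B$ have measure at least $c$. By Lemma 1(a), those for which one of these three velocities is exceptional have measure at most $C\eta_0^{2/3}$. For small $\eta_0$, there remains a set of measure $c/2$ on which $|u|\le U$ at all three.

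On that set, (3) gives $J\ge cU^{-p}|u(v)|$ if $|u(v)|>4U$. If $u(v)<-8U$, then (4) gives $J\ge cf(v)|u(v)|$. Integration in $v$ proves (9).

Now consider all collisions inside $B'$. If the four values of $|u|$ are at most $4U$, then (3) gives $\Theta(|\Delta u|/U)\le CU^{p-1}J$. Otherwise $\Theta(|\Delta u|/U)\le4\max|u|/U$, and the integral of this is controlled by (9). Thus $\int\Theta(|\Delta u|/U)\,dm\le C\delta$, and Lemma 2 gives (10). ∎

**Proposition 1.** *Let $a=\max(p-4,0)$ and $\eta>0$. There are $c,C$, depending on $\kappa$ and $\eta$, with the following property. Suppose that $U\ge1$, $B_{6R}\subset\Omega$, and*

$$|B_R\cap\{u\le U\}|\ge\eta R^3,\qquad|\{u<-U\}|\le cR^3,\qquad\delta:=U^{p-1}R^{-7}D\le c .$$

*Then there is $q\in\mathcal P$ with $|q(v)|\le CU\langle v/R\rangle^2$ such that*

$$\frac1{(tR)^3}\int_{B_{tR}}\Theta\Big(\frac{|u-q|}{Ut^2}\Big)\le Ct^{2a}\delta\tag{11}$$

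*whenever $t=\theta^k$ with $k\ge1$, $B_{tR}\subset\Omega$, and $t^{2a}\delta\le c$.*

*Proof.* Rescale to $R=1$. We first find a ball to which Lemma 3 applies.

Let $X=B_1\cap\{u\le U\}$ and $Y=B_3\cap\{u>4U\}$, and let $G=G_F$ with $F=1_{X\times X}$. Then $G$ is supported in $B_2$, $\int G\ge c\eta^{7/3}$, and $\|\nabla G\|_1\le C$ by Lemma 1(b). A collision with $v\in Y$, $u(v_1)\ge-U$ and $v',v_1'\in X$ has $J\ge cU^{1-p}$. Therefore $\int_YG\le C\delta+C|\{u<-U\}|$.

Let $\chi$ be the normalized indicator of $B_\ell$. Then

$$\int G\,(\chi*1_Y)=\int_Y\chi*G\le C\big(\ell+\delta+|\{u<-U\}|\big).$$

Choose $\ell$ small, and then $c$ small. We obtain a ball of radius $\ell$, centred in $B_2$, on which $|u|\le4U$ outside a set of measure $\eta_0\ell^3$. Each application of the first bound in (9) multiplies the radius by $\theta$ and the level by $4$. After a number of steps depending only on $\ell$, we find $|u|\le CU$ on $B_1$ outside a set of measure $\eta_0$.

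Lemma 3 now provides $q_0$. By (9), (10) and Jensen's inequality, $\int_{B_1}|q_0|\le CU$, so $|q_0|\le CU\langle v\rangle^2$. Put $U_k=\Lambda U\theta^{2k}$, with $\Lambda$ so large that $|q_0|\le U_k/2$ on $B_{\theta^k}$ for every $k$. Put also

$$\delta_k=U_k^{p-1}\theta^{-7k}D=\Lambda^{p-1}\theta^{(2p-9)k}\delta .$$

Suppose that Lemma 3 applies to $(B_{\theta^j},U_j)$ for all $j\le k$, with polynomials $q_j$ and with $\delta_j\le1$. By Jensen's inequality and the equivalence of norms on $\mathcal P$, we have $|q_j-q_{j-1}|\le CU_j\sqrt{\delta_j}$ on $B_{\theta^j}$. These polynomials have degree at most two. Hence, on $B_{\theta^{k+1}}$,

$$|q_k-q_0|\le CU_k\sum_{j\le k}\sqrt{\delta_j}\le CU_k\theta^{ak}\sqrt\delta .$$

Together with (10), this proves (11) for $q=q_0$ and $t=\theta^{k+1}$. If $\theta^{2ak}\delta$ is small enough, (11) implies the hypothesis of Lemma 3 for $(B_{\theta^{k+1}},U_{k+1})$. The induction therefore continues. ∎

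For $f\in\mathcal C(2,A)$, Chebyshev's inequality gives $R_0,U_0$, depending only on $\kappa$ and $A$, such that

$$W=B_{R_0}\cap\{|u|\le U_0\}\ \text{ has }\ |W|\ge c,\qquad|\{u<-U\}|\le C\langle U\rangle^{-p}\quad(U\ge0).\tag{12}$$

We take $R_0$ to be a power of $\theta$. The first two hypotheses of Proposition 1 then hold with $R=R_0$ and a fixed large $U$.

### C. Fast particles

Proposition 1 does not control the energy carried by small sets on which $f$ is far above equilibrium. The next estimate does, and it is the origin of the threshold $1/5$.

**Proposition 2.** *Let $0\le\tau<2p-5$, $p(1+\tau)\le s+3$ and $0<b_0\le1$. For every sufficiently large $K$ there is $C$ such that each $f\in\mathcal C(s,A)$ with $\int f|v|^{2+\tau}<\infty$ satisfies*

$$\int_{\mathcal T}f\,\big(|v|^{2+\tau}+|u|\big)\le CD+C\int_{|v|\ge\sqrt K,\ u<b_0|v|^2}|v|^{2+\tau-2p}\,dv,\tag{13}$$

*where $\mathcal T=\{|v|\ge K,\ u\le b_0|v|^2/2\}$.*

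*Proof.* We choose $\epsilon>0$ small first, and $K$ large afterwards. For $v\in\mathcal T$, draw $v_1$ uniformly from $W$ and $\sigma$ uniformly from the sphere. Put $x=|v'-v_1|^2/|v-v_1|^2$.

Call the collision *regular* if $\epsilon\le x\le1-\epsilon$ and $u(v'),u(v_1')\ge0$. Its outgoing speeds then lie in $[\sqrt K,|v|]$, so it takes place in $\Omega$. By Lemma 1(a) and (12), a collision is irregular with probability at most $2\epsilon+C/|v|\le3\epsilon$.

Let $\mathcal T_0$ be the set of $v\in\mathcal T$ for which, with probability at least $\epsilon$, the collision is regular and

$$\Sigma'\ge u(v)+\epsilon^2\big(|u(v)|+|v|^{1+\tau}\big).$$

Since $|u(v_1)|\le U_0$, inequality (4) gives

$$\int_{\mathcal T_0}f\,|v|\,\big(|u|+|v|^{1+\tau}\big)\le CD.\tag{14}$$

For any other $v\in\mathcal T$, with probability at least $1-4\epsilon$ the collision is regular and

$$0\le\Sigma'<u(v)+\epsilon^2\big(|u(v)|+|v|^{1+\tau}\big).\tag{15}$$

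Split these velocities into $\mathcal T_1$, where $u(v)\le\epsilon|v|^{1+\tau}$, and the remainder $\mathcal T_2$.

*The set $\mathcal T_1$.* Fix $v\in\mathcal T_1$, and put $R=|v|$ and $U=2\epsilon R^{1+\tau}$. By (15), $|u(v)|\le U$, and $u(v')\le U$ with probability at least $1-4\epsilon$. So $f$ is large on most of the thin shell swept out by $v'$. We estimate the entropy produced by collisions between two points of that shell.

Let $\mu$ be the law of $v'$, and let $X=B_{R/2}\cap\{u\le U\}$. This law has three properties.

- Since $x\le1/5$ implies $|v'|<R/2$, we have $\mu(X)\ge1/5-4\epsilon\ge1/10$.
- By Lemma 1(a), $\mu\le CR^{-2}dz$ on $X$.
- By Archimedes' theorem, the projections of $\mu$ have density at most $2/R$.

In particular, a ball of radius $R/100$ has $\mu$-measure at most $1/25$, so

$$\iint_{X\times X}|y-z|\,d\mu(y)\,d\mu(z)\ge cR ,$$

with $c$ independent of $\epsilon$. Pairs from $X$ scatter into $B_R$.

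Let $Y=B_R\cap\{u\le2U\}$. The moment bound gives $|Y|^{1+s/3}\le CU^p\le C\epsilon^pR^{s+3}$. By Lemma 1(a),

$$\iint|y-z|\,\sigma_{y,z}(Y)\,d\mu\,d\mu\le CR^{-1}|Y|^{2/3}\le C\epsilon^{2p/(s+3)}R ,$$

with $C$ independent of $\epsilon$. For small $\epsilon$, the collisions from $X\times X$ with both outgoing velocities outside $Y$ therefore retain weight at least $cR/2$. They have $\Sigma\le2U$ and $\Sigma'>4U$. Using (3) and $dz\ge cR^2d\mu$ on $X$, we obtain

$$D\ge cR^4\cdot R\cdot U^{1-p}\ge c_\epsilon R^{\,6+\tau-p(1+\tau)}\ge c_\epsilon R^{\,3+\tau-s}.$$

It follows that every shell $2^j\le|v|<2^{j+1}$ meeting $\mathcal T_1$ contributes at most $C2^{j(2+\tau-s)}\le C2^{-j}D$ to $\int f|v|^{2+\tau}$. Summing over $j$ gives

$$\int_{\mathcal T_1}f\,\big(|v|^{2+\tau}+|u|\big)\le CD.\tag{16}$$

*The set $\mathcal T_2$.* Define

$$b(v)=\frac{\max(u(v),1)}{|v|^2},\qquad\phi(b)=(b^{-p}-b_0^{-p})_+ .$$

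Let $\psi=\phi\circ b$ on $\Omega\cap\{|v|\ge\sqrt K\}$, and $\psi=0$ elsewhere. Everywhere $\psi\le Cf|v|^{2p}$, so

$$I=\int\psi\,|v|^{2+\tau-2p}\,dv$$

is finite. On $\mathcal T_2$ we have $0<u\le|v|^2$ and, conversely, $f|v|^{2p}\le C\psi$.

For $v\in\mathcal T_2$, inequality (15) gives $\Sigma'\le(1+2\epsilon)u(v)$, and $u(v)\ge\epsilon K$ is large. A regular collision has $|v'|^2\ge(1-\epsilon)x|v|^2$ and $|v_1'|^2\ge(1-\epsilon)(1-x)|v|^2$. Hence, with probability at least $1-4\epsilon$,

$$x\,b(v')+(1-x)\,b(v_1')\le(1+5\epsilon)\,b(v).$$

The function $\phi$ is convex and decreasing, and $b(v)\le b_0/2$. Taking expectations and using $\sigma\mapsto-\sigma$, we get

$$(1-C_p\epsilon)\,\psi(v)\le\mathbb E\,[\,2x\,\psi(v')\,].\tag{17}$$

Fix $v_1$. If the direction of $v-v_1$ is uniform, then the direction of $v'-v_1$ is uniform and independent of $x$. Moreover $|v'-v_1|=\sqrt x\,|v-v_1|$. Polar coordinates about $v_1$ therefore give

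$$\int|v-v_1|^{2+\tau-2p}\,\mathbb E_\sigma[2x\psi(v')]\,dv=\vartheta\int|z-v_1|^{2+\tau-2p}\psi(z)\,dz,$$

where

$$\vartheta=\int_0^12x^{1+(2p-5-\tau)/2}\,dx=\frac4{2p-1-\tau}<1 .$$

On $\mathcal T_2$ and on the support of $\psi$, the ratio $|z-v_1|/|z|$ tends uniformly to $1$ as $K\to\infty$. So (17) shows that $\mathcal T_2$ contributes at most $\vartheta'I$ to $I$, for some $\vartheta'<1$.

By (14) and (16), the set $\mathcal T_0\cup\mathcal T_1$ contributes at most $CD$. Outside $\mathcal T$, the function $\psi$ is bounded and vanishes unless $u<b_0|v|^2$. Absorbing $\vartheta'I$ bounds $I$ by the right side of (13). With (14) and (16), this proves the proposition. ∎

### D. The linear H-theorem: proof of Theorem 1

Taking $q=|v|^2$ in (7) shows that $H\le C$ on $\mathcal C(s,A)$. It suffices, then, to prove $H\le CD$ when $D\le D_0$, for a small constant $D_0$ chosen last.

By (12), Proposition 1 gives $q\in\mathcal P$ with $|q|\le C\langle v\rangle^2$. We claim that

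$$\int_\Omega\langle v\rangle^{2-2p}\min\Big\{1,\ \Theta\Big(\frac{|u-q|}{\langle v\rangle^2}\Big)\Big\}\,dv\le CD.\tag{18}$$

The shell at scale $t=\theta^k$ contributes at most $Ct^{5-2p+2a}D$. This follows from (11) when $t^{2a}\delta\le c$, and from the bound $1$ otherwise. Since $5-2p+2a=\max(5-2p,-3)<0$, the contributions are summable.

Next, the coefficient $\beta$ of $|v|^2$ in $q$ is bounded below by a positive constant. Suppose that $\beta\le K_1^{-2}$. Then $q\le C$ on the half of $B_{K_1}$ where its linear part is nonpositive, with $C$ independent of $K_1$. For small $D_0$, (18) gives $u\le C+1$ on a quarter of $B_{K_1}$. For a large fixed $K_1$, this contradicts the mass bound.

We may therefore fix $b_0\in(0,1]$, and then $K$, so that $q\ge2b_0|v|^2$ for $|v|\ge\sqrt K$ and Proposition 2 holds with $\tau=0$. We estimate $\int h(u,q)$ on three regions.

1. On $\mathcal T$, we have $h\le f(q-u)\le Cf(|v|^2+|u|)$. The last integral in (13) runs over points where $|u-q|\ge b_0|v|^2$, so (18) controls it. This region contributes at most $CD$.

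2. On $\{|v|\ge K\}\setminus\mathcal T$, both $u$ and $q$ exceed $c|v|^2$. By (1), $h\le C|v|^{2-2p}\min\{1,|u-q|^2/|v|^4\}$, and (18) applies.

3. For small $D_0$, (18) shows that Lemma 3 applies on $B_K$ with $U=CK^2$. Where $u<-8U$, we have $h\le Cf|u|$, which (9) controls. Elsewhere in $B_K$, we have $h\le C\min\{1,|u-q|^2\}$, which (18) controls.

Thus $H\le\int h(u,q)\le CD$. ∎

### E. Failure below $\kappa=1/5$: proof of Theorem 2

The example combines a cold core whose tail has been cut off, a dilute hot κ-Maxwellian, and a small beam.

Let $p>5$. Fix a small $\epsilon>0$ and $N\ge1/\epsilon$. For large $R$, define $U$ and $t_0$ by

$$U=R^{1-\epsilon},\qquad t_0^{9/2-p}=R^{2-s-\epsilon},$$

and put

$$g(t)=t\max(1,t/t_0)^N,\qquad u_c=g(|v|^2),\qquad u_h=U\big(1+|v|^2/R^2\big).$$

Let $P$ be a ball of volume $R^{-s}$ centred at a point of speed $R$. Set $u=0$ on $P$, and $u=\min(u_c,u_h)$ elsewhere.

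Then $f=E(u)$ satisfies $f\le1$ and $f\le E(|v|^2)+E(u_h)+1_P$. The assumed range of $s$ implies $s<p-3$. Hence, for small $\epsilon$,

$$\int f\langle v\rangle^s\le C+CU^{-p}R^{3+s}\le C .$$

Also $u=|v|^2$ on $B_1$. So all these $f$ lie in one class $\mathcal C(s,A)$.

On the core $Y=\{u_c<u_h\}$, we have $|v|^2\le u_c<2U$ and $|v|^2\le2t_0R^\epsilon$. Thus $|Y|+|P|\le Ct_0^{3/2}R^{3\epsilon/2}$. By the symmetry of $m$,

$$D\le\int E(\Sigma)\,(\Sigma'-\Sigma)_+\,dm .$$

Since $u\le u_h\in\mathcal P$, we always have $\Sigma'\le u_h(v)+u_h(v_1)$. Pairs with both velocities outside $Y\cup P$ therefore contribute nothing. Up to symmetry, three cases remain.

- Let $v\in Y\cup P$ and $v_1\notin Y\cup P$. Then $\Sigma'-\Sigma\le CU$ and $E(\Sigma)\le E(u_h(v_1))$. The contribution is at most
$$C(|Y|+|P|)R^4U^{1-p}\le CR^{\,5-p+3(s-2)/(2p-9)+O(\epsilon)}.$$
- Let $v\in P$ and $v_1\in Y\cup P$. Then $\Sigma'\le CU$ and $E(\Sigma)\le f(v_1)$. The contribution is at most $C|P|RU=CR^{2-s-\epsilon}$.
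- Let $v,v_1\in Y$, and put $e=|v|^2+|v_1|^2$. Then $\Sigma'\le\Sigma$ if $e\le t_0$. Otherwise $\Sigma\ge g(e/2)\ge cg(e)$ and $\Sigma'\le2g(e)$. Since $g(e)\ge e$, the contribution is at most
$$C\int_{t_0}^\infty e^{5/2}e^{1-p}\,de\le CR^{2-s-\epsilon}.$$

The inequality $5-p+3(s-2)/(2p-9)<2-s$ is equivalent to $s<p-\frac92+\frac3{p-3}$. Hence $D=o(R^{2-s})$ when $\epsilon$ is small.

Finally, suppose that $H=o(R^{2-s})$ along a subsequence. Then $\int_{B_1}h(|v|^2,q_M)\to0$, so the coefficients of $q_M$ converge to those of $|v|^2$. On $P$ we then have $h(0,q_M)\ge q_M-\Psi(0)\ge R^2/4$. This gives $H\ge R^{2-s}/4$, a contradiction. Thus $H\ge cR^{2-s}$ for large $R$. ∎

### F. Global solutions: proof of Theorem 3

*Approximation.* On $B_n$, keep only the collisions inside $B_n$, and start from $f_n(0)=\min(n,\max(f_0,e^{-n}))$. Extend by zero outside $B_n$. The equation is an ordinary differential equation in $L^\infty(B_n)$. By (2), its solution stays bounded above and away from zero on bounded time intervals, so it is global. It conserves mass, momentum and energy, and $\frac d{dt}S(f_n)=D_n$, where $D_n$ is the source on $B_n$.

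For $\kappa<2/5$, Hölder's inequality gives

$$\int_{|v|\ge R}f^{1-\kappa}\le C\langle R\rangle^{5\kappa-2}\Big(\int f\langle v\rangle^2\Big)^{1-\kappa}.\tag{19}$$

Consequently all $f_n(t)$ lie in one class $\mathcal C(2,A')$, and $\int_0^\infty D_n\,dt\le C$.

*Exceptional collisions.* Fix $K$ and $T$. Call a pair *exceptional* if one of its speeds exceeds $R\ge2K$, or one of its values of $f_n$ exceeds $L>1$. Let $\mathcal E_n$ be the integral of $E(\Sigma)\,dm\,dt$ over $0\le t\le T$ and over the collisions in $B_n$ that have an exceptional incoming pair and at least one of their four velocities in $B_K$. We claim that

$$\lim_{L\to\infty}\ \limsup_{R\to\infty}\ \limsup_{n\to\infty}\ \mathcal E_n=0.\tag{20}$$

We drop the index $n$ from $f_n$ while proving this.

Suppose first that both values of $f$ are at most $L$, with $|v|\ge|v_1|$ and $|v|>R$. Then $E(\Sigma)\le C_Lf(v)$. For fixed $v$, Lemma 1(a) shows that the collisions meeting $B_K$ have measure at most $CK^3|v|$. Their contribution per unit time is at most $C_LK^3/R$.

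Suppose next that $f(v)>L$ and $f(v)\ge f(v_1)$. For a parameter $N\ge4$, three cases cover all such pairs.

- If $u(v_1)\ge2|u(v)|$, then $E(\Sigma)\le Cf(v_1)$. The contribution is at most $C\int_{f>L}\langle v\rangle\le C/L$.

- If $u(v_1)<2|u(v)|$ and $\Sigma>-N$, then $E(\Sigma)\le C_N$ and $f(v_1)\ge c/f(v)$. For $y\le1$, splitting at speed $y^{-1/5}$ gives $\int_{f\ge y}\langle v\rangle\le Cy^{-4/5}$. The contribution is at most $C_N\int_{f>L}\langle v\rangle f^{4/5}\le C_NL^{-1/5}$.

- If $2^jN\le-\Sigma<2^{j+1}N$ with $j\ge0$, let $Z_j=\{u\le-2^jN/4\}$. By (12) and Lemma 1(c), the $Z_j$-trapped pairs contribute at most $C(2^jN)^{-4p/3}$. Consider any other pair. Since one of its collisions in $B_n$ meets $B_K$, it has $e\le n^2+K^2\le9n^2/8$ for large $n$. By (8), with probability at least $7/9-1/4>1/2$, its outgoing velocities lie in $B_n\setminus Z_j$. Then $\Sigma'\ge\Sigma/2$, and (4) gives $J\ge cNE(\Sigma)$. Summing over $j$, this case contributes at most $CN^{-4p/3}+CD_n/N$.

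Integrate in time and let $R$, $L$ and $N$ tend to infinity in that order. This proves (20).

*Compactness.* For large $n$, write the equation on $B_K$ as

$$\partial_tf_n=G_n-\Lambda_n(t,v,f_n(v))+r_n .$$

Here $G_n$ is the gain from nonexceptional pairs, and

$$\Lambda_n(t,v,y)=\int_{B_R}|v-v_1|\,\min(y,L)\otimes\min(f_n(v_1),L)\,dv_1 .$$

The remainder satisfies $\|r_n\|_{L^1([0,T]\times B_K)}\le2\mathcal E_n$. By Lemma 1(b), $G_n$ is bounded in $L^1$ and $\nabla G_n$ in $L^2$. The function $\Lambda_n$ is bounded and Lipschitz in $v$, with constants $C_{L,R}$. It is also nondecreasing in $y$.

Subtract the equations at $v+w$ and $v$, and multiply by the sign of $f_n(v+w)-f_n(v)$. The dependence of $\Lambda_n$ on $y$ gives a nonpositive term. For $|w|\le1$ and $t\le T$, we obtain

$$\|f_n(t,\cdot+w)-f_n(t)\|_{L^1(B_{K-1})}\le\|f_n(0,\cdot+w)-f_n(0)\|_1+C_{L,R}T|w|+4\mathcal E_n .$$

Likewise,

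$$\|f_n(t)-f_n(t')\|_{L^1(B_K)}\le C_{L,R}|t-t'|+2\mathcal E_n.$$

Together with (20) and the energy bound, the Kolmogorov–Riesz and Arzelà–Ascoli theorems give a subsequence converging to some $f$ in $C([0,T];L^1)$, for every $T$. We may also assume convergence almost everywhere.

On bounded sets of collisions, $E(\Sigma)$ converges in $L^1$ by (2) and Vitali's theorem. The remaining collisions are controlled by (20) and Fatou's lemma. Hence the gain and loss terms converge locally in $L^1$, and $f$ solves (5).

The energy bound gives conservation of mass and momentum. By (19), $\int f_n^{1-\kappa}$ converges at each time. Fatou's lemma, applied to the energy, to $\int f_n^{1+\kappa}$ and to $D_n$, gives the energy inequality and (6).

*Relaxation.* Let $\kappa\ge1/5$. By (7) and the conservation laws, the deficit of $f_n(t)$ on $B_n$ is $\gamma_n-S(f_n(t))$, where

$$\gamma_n=\inf_{q\in\mathcal P}\int_{B_n}[f_n(0)\,q+\Psi(q)]\,dv .$$

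Theorem 1 on $B_n$ yields

$$\gamma_n-S(f_n(t))\le e^{-\lambda t}\,[\gamma_n-S(f_n(0))].$$

The functions minimized in $\gamma_n$ are convex on the finite-dimensional space $\mathcal P$. Near $q_M$ they converge to $\int[f_0q+\Psi(q)]$, whose unique minimizer is $q_M$. Hence $\gamma_n\to S(M)$, and the entropy estimate follows.

The energy of $f(t)$ is at most that of $M$, so (7) gives $\int h(u(t),q_M)\le S(M)-S(f(t))$. The function $h(u,q_M)$ is the Taylor remainder at $M$ of a primitive of $\ln_\kappa$, and $\ln_\kappa'(y)\ge1/y$. Thus

$$h(u,q_M)\ge\frac{(f-M)^2}{2(f+M)}.$$

The Cauchy–Schwarz inequality gives the $L^1$ estimate.

Finally let $\kappa>1/5$. Apply Proposition 2 with $s=2$, $b_0=1$ and a small $\tau>0$. Since $f_n\le C|v|^{-2p}$ on $\{|v|\ge K\}\setminus\mathcal T$, we get

$$\int f_n|v|^{2+\tau}\le C(1+D_n).$$

For almost every $t$, Fatou's lemma gives $\liminf_nD_n(t)<\infty$. At such times the energies converge along a subsequence, so energy is conserved. ∎

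### G. Entropy blow-up: proof of Theorem 4

Now $1<p\le5/2$, so $a=0$ in Proposition 1. If all its hypotheses held, (11) would give $u\le CUt^2$ on nine tenths of $B_{tR}$, for every $t=\theta^k$. The energy outside $B_{tR/2}$ would then be at least $ct^{5-2p}\ge c$ for every such $t$. This is impossible when the energy is finite.

By translation invariance, we conclude that for any ball $B$ of radius $R$ and any $U\ge1$,

$$|B\cap\{u\le U\}|\ge\eta R^3\ \text{ and }\ |\{u<-U\}|\le c_\eta R^3\quad\Longrightarrow\quad D\ge c_\eta R^7U^{1-p}.\tag{21}$$

Let $V(U)=|\{u\le U\}|$. We claim that there is $V_1=V_1(\kappa,A)$ such that

$$V(U)^{7/3}\,U^{1-p}\le CD\qquad\text{whenever }U\ge1\text{ and }V(U)\ge V_1.\tag{22}$$

We may assume that $V(2U)\le2^{p+1}V(U)$. If this fails, replace $U$ by $2U$, which increases both $V$ and the left side of (22). The process stops because $V(U)\le CU^p$.

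Write $V=V(U)$, $X=\{u\le U\}$, $Z=\{u\le2U\}$ and $\ell=\Lambda V^{1/3}$. By Lemma 1(c), we can fix $\Lambda$ so large that the $Z$-trapped pairs at distance at least $\ell$ have measure at most $V^2/4$.

Suppose that some ball of radius $\ell$ contains half of $X$. Since $|\{u<-U\}|\le A$, we may apply (21) with $\eta=1/(2\Lambda^3)$ once $V_1$ is large. This gives (22).

If no such ball exists, the pairs in $X\times X$ at distance at least $\ell$ have measure at least $V^2/2$. Those that are not $Z$-trapped have measure at least $V^2/4$. Each of them scatters, with probability at least $3/4$, from $\Sigma\le2U$ to $\Sigma'>4U$. By (3), $D\ge c\,\ell V^2U^{1-p}$, which again gives (22).

Summing over dyadic levels, we obtain

$$\int f^{1-\kappa}\le C+C\sum_{k\ge0}2^{k(1-p)}V(2^k)\le C+CD^{3/7}\sum_{k\ge0}2^{-4k(p-1)/7}\le C\big(1+D^{3/7}\big).\tag{23}$$

At a time when $D\le1$, (23) and $S(f(t))\ge S(f(0))$ bound $\int f^{1+\kappa}$. Then (12) and (21) give $D\ge c$. So $D\ge c$ at all times, and (23) yields $S(f(t))\le CD^{3/7}$.

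Put $y(t)=S(f(0))+\int_0^tD$. By (6), $y\le S(f(t))<\infty$, and therefore

$$y'\ge c\,(1+y_+)^{7/3}\qquad\text{almost everywhere.}$$

Such a function cannot remain finite beyond a time determined by $c$ and $y(0)$. ∎

## IV. Final remarks

We have replaced the sign condition $D\ge0$ of Ref. [2] by a quantitative H-theorem with two exact thresholds.

1. Under mass, energy and entropy bounds alone, $D\ge\lambda H$ holds precisely for $1/5\le|\kappa|<2/5$. For smaller nonzero $|\kappa|$, a single polynomial moment suffices, whereas classical hard spheres need an exponential one.

2. For $0<|\kappa|<1$, global solutions with bounded energy and finite entropy that obey the H-theorem exist precisely when $|\kappa|<2/5$.

Theorem 1 is an inequality for a single velocity distribution. It therefore also bounds the local source in the inhomogeneous entropy balance of Ref. [2], wherever the local bounds hold.

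Some questions remain open. We have not computed $\lambda$ or proved uniqueness of solutions. We have not proved energy conservation for $|\kappa|\le1/5$, or a relaxation rate for $|\kappa|<1/5$. In the latter range, with $p=1/|\kappa|$, the critical moment order is located only between $p-\frac92+\frac3{p-3}$ and $p-3$.
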